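\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=4pt,topsep=5pt}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spanop}{span}
\title[Chebyshev subspaces of real $\C(K)$ spaces]{Chebyshev subspaces of infinite dimension\\ and codimension in real $\C(K)$ spaces}
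\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A classical question asks whether a real space of continuous functions on
a compact metric space can contain a Chebyshev subspace of infinite
dimension and infinite codimension. We show that it can: such a subspace
exists in $\C(K)$ for every infinite totally disconnected compact metric
space $K$, including the Cantor set. For locally connected $K$, we prove
that an infinite-dimensional Chebyshev subspace cannot be reflexive, and
that its unit ball cannot be equicontinuous outside a finite set. The
case of an arbitrary subspace of $\C[0,1]$ remains open.
\end{abstract}
\maketitle

\section{Introduction}

Haar \cite{Haar} described the finite-dimensional subspaces of $\C(K)$
in which every continuous function has exactly one best uniform
approximation. Such subspaces, of any dimension, are now called Chebyshev
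subspaces. Mairhuber's theorem \cite{Mairhuber} shows that, for real
scalars, a finite dimension of at least two is possible only when $K$
embeds in a circle. Chebyshev subspaces of finite codimension were
studied by Phelps \cite{Phelps60,Phelps63} and Garkavi \cite{Garkavi64}.
If $K$ is a compact metric space without isolated points, the only proper
ones are hyperplanes.

These results leave the case in which both the dimension and the
codimension are infinite. Whether this case occurs is a question from the
1960s, usually stated for $\C[0,1]$; see the accounts of Garkavi
\cite{GarkaviSurvey} and Singer \cite{Singer70,Singer74}. We know of no
earlier example in a real space $\C(K)$ with $K$ metrizable. We construct
such examples, and we exclude the two most natural classes of candidates
on the interval.

All functions and vector spaces are real, and $K$ is a compact metric
space. The space $\C(K)$ carries the supremum norm. As usual, $c$ is the
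subspace of $\ell_\infty$ formed by the convergent sequences. Let $Y$ be
a closed subspace of $\C(K)$. A \emph{best approximation} to $f\in\C(K)$
is a function $y\in Y$ with $\|f-y\|=\dist(f,Y)$, and $Y$ is a
\emph{Chebyshev subspace} if every $f$ has exactly one. We say that $Y$
is \emph{equicontinuous at} $t\in K$ if its unit ball is.

We identify $\C(K)^*$ with the space of signed Borel measures, write
$\mu(f)=\int f\,d\mu$, and let $Y^\perp$ be the annihilator of $Y$. If
$d=\dist(f,Y)>0$, the Hahn--Banach theorem gives $\mu\in Y^\perp$ with
$\|\mu\|=1$ and $\mu(f)=d$. We say that $\mu$ \emph{norms} $f$. For every
best approximation $y$, the equality $\mu(f-y)=\|f-y\|$ then gives
\begin{equation}\label{eq:contact}
 f-y=d\ \text{ on }\supp\mu^+,\qquad f-y=-d\ \text{ on }\supp\mu^-.
\end{equation}

The first result answers the existence question affirmatively.

\begin{maintheorem}\label{thm:A}
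Let $K$ be an infinite totally disconnected compact metric space. Then
$\C(K)$ contains a Chebyshev subspace of infinite dimension and infinite
codimension. This subspace can be chosen isomorphic to $c$ and
equicontinuous at every point but one.

The same holds whenever $K$ is the one-point compactification of the
topological sum of a sequence of nonempty compact subsets of $\R$.
\end{maintheorem}

Thus the space of continuous functions on the Cantor set has a Chebyshev
subspace of infinite dimension and codimension, although it has none of
finite codimension greater than one. Theorem~\ref{thm:A} also applies to
$c$, and to a sequence of disjoint intervals together with the point to
which they converge.

On locally connected domains there are obstructions. In a reflexive
subspace best approximations always exist, so the next theorem is a
statement about uniqueness.

\begin{maintheorem}\label{thm:B}
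Let $K$ be a locally connected compact metric space. Every reflexive
Chebyshev subspace of $\C(K)$ is finite-dimensional.
\end{maintheorem}

The third result shows that no subspace with the regularity obtained in
Theorem~\ref{thm:A} is Chebyshev on an interval.

\begin{maintheorem}\label{thm:C}
Let $K$ be a locally connected compact metric space, and let $Y$ be a
Chebyshev subspace of $\C(K)$. If $Y$ is equicontinuous at all but
finitely many points, then $Y$ is finite-dimensional.
\end{maintheorem}

In particular, an infinite-dimensional closed subspace of $\C[0,1]$
whose members are differentiable outside a fixed finite set is never
Chebyshev; see Corollary~\ref{cor:smooth}. We do not settle the question
for arbitrary subspaces of $\C[0,1]$.

The method has parallels in the work of Barbosa, Pellegrino and Raposo
\cite{BPR} on spaces of functions with a unique maximum. They read
uniqueness from the supporting hyperplanes of the convex hull of the
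evaluation vectors. On a noncompact domain, such a hyperplane can contain
a limit of evaluation vectors which is not itself an evaluation vector.
Their key observation is that attainment of the maximum for an
\emph{auxiliary} function turns a coincidence at such a limit into a
coincidence at a true point \cite[Lemma 2.6 and Proposition 5.1]{BPR}.
This makes a relation closed without any continuity of the maximizing
point. They also combine open-and-closed arguments with connectedness of
the domain \cite[Lemmas 3.6 and 3.7]{BPR}, and use a small perturbation
of the evaluation map to obtain an exact property
\cite[Theorem 2.8]{BPR}.

Here the noncompact domain is the subspace $Y$, and the limits that need
not be attained are limits of minimizing sequences. For
Theorem~\ref{thm:A}, we perturb an evaluation map so that every such
limit belongs to $Y$. For Theorems~\ref{thm:B} and~\ref{thm:C}, best
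approximations to auxiliary functions show that a certain family of
subsets of $K$ is closed under increasing limits, and connectedness gives
a contradiction. A finite-dimensional relative of the last step is the
failure of uniqueness in one-sided $L^1$-approximation on connected
domains; see \cite{Pinkus}.

\section{Proof of Theorem A}\label{sec:proofA}

We add a small analytic term to the functions that are constant on each
of a sequence of open and closed pieces. Analyticity gives existence of
best approximations, and an interpolation property of the Cauchy kernel
gives uniqueness.

\subsection{The subspace and its annihilator}

The first case of Theorem~\ref{thm:A} is contained in the second. Indeed,
an infinite totally disconnected compact metric space $K$ has a
nonisolated point, with a strictly decreasing base
$K=U_1\supset U_2\supset\cdots$ of open and closed neighborhoods. Each
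set $U_n\setminus U_{n+1}$ embeds in the Cantor set.

In the second case, we may group the summands in pairs, so that each has
at least two points. After a homeomorphism, we may therefore assume that
\[
 K=\{0\}\cup\bigcup_{n\ge1}D_n,\qquad
 D_n\subset J_n=\Bigl[\frac1{2n},\frac1{2n-1}\Bigr],
\]
where each $D_n$ is compact and has at least two points. The intervals
$J_n$ are pairwise disjoint.

Put $w_m=1+1/m$. For $u\in\ell_\infty$ and $0\le t\le1$, define
\begin{equation}\label{eq:hu}
 h_u(t)=\sum_{m\ge1}3^{-m}u_m\log\Bigl(1+\frac t{w_m}\Bigr).
\end{equation}
This function is continuously differentiable, and
\[
 h_u(0)=0,\qquad h_u'(t)=\sum_{m\ge1}\frac{3^{-m}u_m}{t+w_m},\qquad
 |h_u'|\le\frac{\|u\|}2,\qquad |h_u|\le\frac{\|u\|}2.
\]
Define $y_u$ on $K\setminus\{0\}$ by
\begin{equation}\label{eq:yu}
 y_u(t)=u_n+h_u(t)\qquad(t\in D_n).
\end{equation}
For $u\in c$, this function extends continuously to $K$, with
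$y_u(0)=\lim_nu_n$. Throughout this section,
\[
 Y=\{y_u:u\in c\}\subset\C(K).
\]
We have $\|u\|/2\le\|y_u\|\le3\|u\|/2$, so $Y$ is closed and isomorphic
to $c$. The bound on $h_u'$ shows that $Y$ is equicontinuous at every
point of $K\setminus\{0\}$.

\begin{lemma}\label{lem:annihilator}
Let $\mu\in Y^\perp\setminus\{0\}$.
\begin{enumerate}
\item We have $\mu(\{0\})=0$, and $\int y_u\,d\mu=0$ for every
$u\in\ell_\infty$.
\item There is $\tau\in\{-1,1\}$ such that $\tau\mu(D_n)>0$ for all
sufficiently large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textup{(1)} Let $v^N\in c$ be the indicator sequence of $\{n\ge N\}$.
The functions $y_{v^N}$ are uniformly bounded and converge pointwise to
the indicator function of $\{0\}$. Dominated convergence gives
$\mu(\{0\})=0$. If $u\in\ell_\infty$ and $u^N$ is its truncation to the
first $N$ coordinates, then $y_{u^N}\to y_u$ boundedly and pointwise on
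$K\setminus\{0\}$. The second assertion follows in the same way.

\smallskip
\noindent\textup{(2)} The function
\[
 \varphi(w)=\int_K\log\Bigl(1+\frac tw\Bigr)\,d\mu(t)
\]
is real-analytic on $(0,\infty)$. Applying $\mu$ to $y_u$, with $u$ the
$n$th unit vector, gives
\[
 \mu(D_n)=-3^{-n}\varphi(w_n).
\]
Suppose that $\varphi$ vanishes identically. Its expansion in powers of
$1/w$ for $w>1$ gives $\int t^j\,d\mu(t)=0$ for every $j\ge1$. By the
Weierstrass theorem, $\mu$ is then a multiple of the point mass at $0$,
and part \textup{(1)} gives $\mu=0$, a contradiction. Hence $\varphi$ has
isolated zeros, and so it has a constant nonzero sign on some interval
$(1,1+\delta)$. Since $w_n\downarrow1$, this proves the assertion.
\end{proof}

\subsection{Sets of uniqueness}

A set that misses some of the pieces $D_n$ is still an interpolation
set, provided that it has equally many additional points in the other
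pieces. The identity \eqref{eq:cauchy} below is a form of the classical
inversion of a Cauchy matrix.

\begin{lemma}\label{lem:interpolation}
Let $I\subset\N$ be a finite set with $k\ge0$ elements. Suppose that
$T\subset\bigcup_{n\notin I}D_n$ consists of one point $t_n\in D_n$ for
each $n\notin I$, together with exactly $k$ further points. Then
$u\mapsto y_u|_T$ is a bijection from $\ell_\infty$ onto
$\ell_\infty(T)$.
\end{lemma}

\begin{proof}
Label the $k$ further points as $t_n$, with $n\in I$. The map becomes the
operator $u\mapsto(y_u(t_n))_n$ on $\ell_\infty$. By \eqref{eq:yu}, it
differs from the identity by the sum of a finite-rank operator and the
operator $u\mapsto(h_u(t_n))_n$. The latter is compact by \eqref{eq:hu}.
By the Fredholm alternative, it suffices to prove injectivity.

Suppose that $y_u=0$ on $T$. Then $h_u$ is constant on each $T\cap D_n$.
Rolle's theorem, applied in the disjoint intervals $J_n$, gives $k$
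distinct zeros $\xi_1,\ldots,\xi_k\in[0,1]$ of $h_u'$. Put
\[
 q(z)=\prod_{i\in I}(z+w_i),\qquad
 B(z)=\frac1{q(z)}\prod_{j=1}^k(z-\xi_j),\qquad
 V=\spanop\Bigl\{\frac1{z+w_i}:i\in I\Bigr\}.
\]
For $k=0$, this means $B=1$ and $V=\{0\}$. The space $V$ consists of the
quotients $p/q$ with $\deg p<k$. Hence a member of $V$ that vanishes at
all the points $\xi_j$ is zero.

For $m\notin I$, the number $B(-w_m)$ is finite and nonzero. If
$0\le z\le1$, then
\begin{equation}\label{eq:blaschke}
 \left|\frac{B(z)}{B(-w_m)}\right|
 =\prod_{j=1}^k\frac{|z-\xi_j|}{w_m+\xi_j}\,
  \prod_{i\in I}\frac{|w_i-w_m|}{z+w_i}\le1.
\end{equation}
Moreover,
\begin{equation}\label{eq:inV}
 \frac1{z+w_m}\left(1-\frac{B(z)}{B(-w_m)}\right)\in V.
\end{equation}
Indeed, after multiplication by $q$, the expression in parentheses is a
polynomial of degree at most $k$ that vanishes at $-w_m$.

We claim that
\begin{equation}\label{eq:cauchy}
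 h_u'(z)=\sum_{m\notin I}\frac{3^{-m}u_m}{z+w_m}\,\frac{B(z)}{B(-w_m)}
 \qquad(0\le z\le1).
\end{equation}
The series converges uniformly by \eqref{eq:blaschke}. By \eqref{eq:inV},
the difference of the two sides is a uniform limit of members of the
finite-dimensional space $V$, so it belongs to $V$. Both sides vanish at
every $\xi_j$, which proves the claim.

Let $M=\sup_{m\notin I}|u_m|$. Equations \eqref{eq:blaschke} and
\eqref{eq:cauchy} give $|h_u'|\le M/2$, and hence $|h_u|\le M/2$ on
$[0,1]$. Since $u_n=-h_u(t_n)$ for $n\notin I$, we obtain $M\le M/2$.
Thus $M=0$ and $h_u'=0$. The functions $1/(z+w_i)$, with $i\in I$, are
linearly independent, so the remaining coordinates of $u$ also vanish.
\end{proof}

The two halves of this lemma together show that the support of an
annihilating measure determines the members of $Y$.

\begin{lemma}\label{lem:total}
If $\mu\in Y^\perp\setminus\{0\}$ and $y\in Y$ vanishes on $\supp\mu$,
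then $y=0$.
\end{lemma}

\begin{proof}
Put $S=\supp\mu\setminus\{0\}$ and $I=\{n:S\cap D_n=\varnothing\}$. By
Lemma~\ref{lem:annihilator}\textup{(2)}, the set $I$ is finite; let $k$
be its cardinality. Choose $t_n\in S\cap D_n$ for each $n\notin I$. If
$S$ has at least $k$ further points, it contains a set $T$ as in
Lemma~\ref{lem:interpolation}, and injectivity gives $y=0$.

Suppose instead that $S$ has exactly $j<k$ further points. Add to $S$ one
point from each of $k-j$ of the pieces indexed by $I$. The resulting set
$T$ misses $j$ pieces and has $j$ further points. It is countable, and
$\mu$ is concentrated on it. Surjectivity in
Lemma~\ref{lem:interpolation} gives $u\in\ell_\infty$ such that
$y_u(t)=\sgn\mu(\{t\})$ for all $t\in T$.
Lemma~\ref{lem:annihilator}\textup{(1)} then yields
$\|\mu\|=\int y_u\,d\mu=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
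Let $f\in\C(K)\setminus Y$, put $d=\dist(f,Y)$, and let $\mu$ norm $f$.
By \eqref{eq:contact}, two best approximations to $f$ agree on
$\supp\mu$. They are therefore equal, by Lemma~\ref{lem:total}.

To prove existence, choose $u^j\in c$ with $\|f-y_{u^j}\|\to d$. The
sequence $(u^j)$ is bounded, so we may assume that it converges
coordinatewise to some $u\in\ell_\infty$. Then $y_{u^j}\to y_u$ pointwise
on $K\setminus\{0\}$, and $|f-y_u|\le d$ there. By
Lemma~\ref{lem:annihilator}\textup{(1)},
\[
 \int(f-y_u)\,d\mu=d.
\]
Thus $f-y_u=d$ almost everywhere for $\mu^+$, and $f-y_u=-d$ almost
everywhere for $\mu^-$. Take $\tau$ from
Lemma~\ref{lem:annihilator}\textup{(2)}. For every large $n$, there is
$t_n\in D_n$ with $f(t_n)-y_u(t_n)=\tau d$. Consequently
\[
 u_n=f(t_n)-h_u(t_n)-\tau d\longrightarrow f(0)-\tau d.
\]
Hence $u\in c$ and $y_u\in Y$. Continuity at $0$ gives $\|f-y_u\|\le d$,
so $Y$ is a Chebyshev subspace.

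It remains to check the codimension. Choose distinct $a_n,b_n\in D_n$ and
define $\Delta:\C(K)\to c_0$ by $\Delta f=(f(a_n)-f(b_n))_n$. Since
$|(\Delta y_u)_n|\le\|u\|/n$, the restriction of $\Delta$ to $Y$ is
compact. On the other hand, the $n$th unit vector of $c_0$ is the image
of a function of norm one supported in $D_n$, so $\Delta$ is not compact.
Therefore $Y$ has infinite codimension.
\end{proof}

\section{Proof of Theorem B}\label{sec:proofB}

We enlarge a set on which a member of $Y$ has prescribed signs until no
such member exists. At the limiting set, the convex hull of the signed
evaluation vectors would have a supporting hyperplane through the origin,
and uniqueness forbids this.

\subsection{Signed sets and evaluation maps}

Fix a closed subspace $Y\subset\C(K)$. A \emph{signed set} is a nonempty
closed set $F\subset K$ with a continuous function $s:F\to\{-1,1\}$.
Nonempty closed subsets of a signed set carry the restricted sign. We
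call $F$ \emph{separated} if some $y\in Y$ satisfies $sy>0$ on $F$. Put
\[
 R(F)=\{\mu\in Y^\perp:\supp\mu\subset F
        \text{ and }s\mu\text{ is a probability measure}\}.
\]
This set is weak-star compact, and
\begin{equation}\label{eq:alternative}
 F\text{ is separated}\quad\Longleftrightarrow\quad R(F)=\varnothing.
\end{equation}
The forward implication is clear. If $F$ is not separated, the subspace
$\{sy|_F:y\in Y\}$ misses the open cone of strictly positive functions in
$\C(F)$. The Hahn--Banach theorem then gives a probability measure on $F$
that annihilates this subspace.

In terms of the evaluation map $e:K\to Y^*$, given by $e(t)(y)=y(t)$, the
set $F$ fails to be separated exactly when the weak-star closed convex
hull of $\{s(t)e(t):t\in F\}$ contains the origin. The first part of the
next lemma is Haar's classical argument; see \cite{Phelps60,Singer70}.

\begin{lemma}\label{lem:haar}
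Let $Y$ be an infinite-dimensional Chebyshev subspace of $\C(K)$.
\begin{enumerate}
\item If a signed set $F$ is not separated and $y\in Y$ satisfies
$sy\ge0$ on $F$, then $y=0$. In particular, if $\mu\in R(F)$, no nonzero
member of $Y$ vanishes on $\supp\mu$.
\item Every finite signed set is separated.
\end{enumerate}
\end{lemma}

\begin{proof}
\textup{(1)} Take $\mu\in R(F)$ and assume that $\|y\|\le1$. Since
$\int sy\,d|\mu|=0$, the function $y$ vanishes on $\supp\mu$. Extend $s$
to $h\in\C(K)$ with $\|h\|=1$, and put $f=h(1-|y|)$. Then $\mu(f)=1$, so
$\dist(f,Y)\ge1$. Also $\|f\|\le1$ and $\|f-y\|\le1$. Both $0$ and $y$
are best approximations to $f$, and hence $y=0$. For the last assertion,
replace $F$ by $\supp\mu$.

\smallskip
\noindent\textup{(2)} Since $Y$ is infinite-dimensional, it has a nonzero
member that vanishes on the given finite set. Apply part \textup{(1)}.
\end{proof}

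Being separated is an open condition. If it is also preserved under
increasing limits, it spreads over entire connected components.

\begin{lemma}\label{lem:spread}
Let $\Phi$ be a signed set, and let $F_0\subset\Phi$ be a separated
closed subset that meets every component of $\Phi$. Suppose that
$\overline{\bigcup_kF_k}$ is separated whenever
\[
 F_0\subset F_1\subset F_2\subset\cdots\subset\Phi
\]
are separated closed sets. Then $\Phi$ is separated.
\end{lemma}

\begin{proof}
Order by inclusion the separated closed sets between $F_0$ and $\Phi$.
The union of a nonempty chain has a countable dense subset, so its
closure is the closure of the union of an increasing sequence from the
chain. By hypothesis, this closure is an upper bound. Zorn's lemma gives
a maximal element $F$.

Choose $y\in Y$ and $\delta>0$ with $sy>\delta$ on $F$. The closed set
$\{t\in\Phi:s(t)y(t)\ge\delta\}$ is separated and contains $F$, so it
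equals $F$. Hence $F=\{t\in\Phi:s(t)y(t)>\delta\}$ is also open in
$\Phi$. Since it meets every component, $F=\Phi$.
\end{proof}

\subsection{A signed set that computes the distance locally}

Existence of best approximations enters through Baire's theorem. The
finite set $\Sigma$ in the next statement is needed only in
Section~\ref{sec:proofC}.

\begin{lemma}\label{lem:baire}
Let $K$ be locally connected, let $\Sigma\subset K$ be finite, and let
$Y$ be a proper Chebyshev subspace of $\C(K)$. There are a signed set
$\Omega$ with finitely many components, a function $f\in\C(K)$ and a
number $0<r<1$ with the following properties.
\begin{enumerate}
\item We have $\|f\|=\dist(f,Y)=1$. The set $Z=\{t:|f(t)|=1\}$ lies in
the interior of $\Omega$, the function $f$ equals $s$ on $Z$, and
$\Sigma\cap\Omega\subset Z$.
\item Whenever $\|g\|\le r$,
\begin{equation}\label{eq:baire}
 \dist(f+g,Y)=\max_{\nu\in R(\Omega)}\nu(f+g).
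\end{equation}
The best approximation $y(g)$ to $f+g$ satisfies $\|y(g)\|\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a countable base of $K$ consisting of connected open sets. Let
$\mathcal S$ be the family of signed sets that are finite unions of
closures of basic sets. Each of them has finitely many components, so
$\mathcal S$ is countable.

For $f\notin Y$, let $Pf$ be its best approximation and let $Z(f)$ be the
set on which $|f-Pf|$ attains its maximum. Cover $Z(f)$ by finitely many
basic sets whose closures avoid both $\Sigma\setminus Z(f)$ and the zeros
of $f-Pf$. We obtain $\Omega\in\mathcal S$ such that
\begin{equation}\label{eq:class}
 Z(f)\subset\operatorname{int}\Omega,\qquad
 s=\sgn(f-Pf)\ \text{ on }\Omega,\qquad
 \Sigma\cap\Omega\subset Z(f).
\end{equation}
For $\Omega\in\mathcal S$, let $\mathcal F_\Omega$ be the set of all
$f\notin Y$ satisfying \eqref{eq:class}. These countably many sets cover
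the nonempty open set $\C(K)\setminus Y$. By Baire's theorem, some
$\mathcal F_\Omega$ is dense in an open ball.

By \eqref{eq:contact}, every measure that norms a function in
$\mathcal F_\Omega$ belongs to $R(\Omega)$. Thus the continuous functions
$f\mapsto\dist(f,Y)$ and $f\mapsto\max_{\nu\in R(\Omega)}\nu(f)$ agree on
$\mathcal F_\Omega$, and hence on the ball. Both are positively
homogeneous and invariant under translation by $Y$. Choose a member of
$\mathcal F_\Omega$ in the ball, subtract its best approximation and
normalize. This gives part \textup{(1)}, and \eqref{eq:baire} for some
$0<r<1$. Finally, $\|y(g)\|\le2\|f+g\|\le4$.
\end{proof}

\subsection{Reflexive subspaces}

For a reflexive subspace, a one-sided bound on $\Omega$ already controls
the norm.

\begin{lemma}\label{lem:coercive}
Let $K$ be locally connected, let $Y$ be an infinite-dimensional
reflexive Chebyshev subspace of $\C(K)$, and take $\Omega$ from
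Lemma~\ref{lem:baire}. There is $\gamma>0$ such that
\begin{equation}\label{eq:coercive}
 \max_\Omega(-sy)\ge\gamma\|y\|\qquad(y\in Y).
\end{equation}
\end{lemma}

\begin{proof}
The subspace $Y$ is proper, since an infinite-dimensional $\C(K)$ is not
reflexive. Thus Lemma~\ref{lem:baire} applies. Let $f$, $r$ and $y(g)$ be
as in that lemma. Choose $\mu\in R(\Omega)$ with $\mu(f)=1$, and put
$S=\supp\mu$. Then $f=s$ on $S$.

\smallskip
\noindent\textup{(1)} We first prove that, for $y\in Y$,
\begin{equation}\label{eq:twobounds}
 sy\ge-r\ \text{ on }\Omega\quad\text{and}\quad sy\le r\ \text{ on }S
 \quad\Longrightarrow\quad\|y\|\le4.
\end{equation}
Define $g=s\min\{sy,r\}$ on $\Omega$, and extend it to $K$ with
$\|g\|\le r$. Since $sg\le sy$ on $\Omega$, every $\nu\in R(\Omega)$
satisfies $\nu(f+g)\le1+\nu(y)=1$. Equality holds for $\nu=\mu$, because
$g=y$ on $S$. By \eqref{eq:baire}, the measure $\mu$ norms $f+g$ and
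$\dist(f+g,Y)=1$. Now \eqref{eq:contact} gives $y(g)=f+g-s=y$ on $S$.
By Lemma~\ref{lem:haar}\textup{(1)}, $y=y(g)$, which proves
\eqref{eq:twobounds}.

\smallskip
\noindent\textup{(2)} Suppose that \eqref{eq:coercive} fails for every
$\gamma>0$. Choose $z_k\in Y$ with $\|z_k\|=1$ and $sz_k\ge-2^{-k}$ on
$\Omega$. Applying \eqref{eq:twobounds} to $5z_k$ and passing to a
subsequence, we find points $x_k\in S$ with
\[
 (sz_k)(x_k)>r/5,\qquad x_k\longrightarrow x\in S.
\]
For $N\le M$, define
\[
 g_{N,M}=rs\max_{N\le k\le M}(sz_k)^+\quad\text{on }\Omega,
\]
and extend this function to $K$ with norm at most $r$. If
$\nu\in R(\Omega)$, then $\nu(z_k)=0$, so
\[
 \int(sz_k)^+\,d|\nu|=\int(sz_k)^-\,d|\nu|\le2^{-k}.
\]
Hence $\nu(g_{N,M})\le2^{1-N}$, and \eqref{eq:baire} gives
$\dist(f+g_{N,M},Y)\le1+2^{1-N}$. Since $f=s$ on $S$, the best
approximation $y_{N,M}=y(g_{N,M})$ satisfies
\[
 sy_{N,M}\ge sg_{N,M}-2^{1-N}\quad\text{on }S.
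\]
All these functions have norm at most $4$. Let $y_N$ be a weak cluster
point of $(y_{N,M})_M$. Then $sy_N\ge-2^{1-N}$ on $S$, and
\[
 (sy_N)(x_k)\ge r^2/5-2^{1-N}\qquad(k\ge N).
\]
By continuity, the last inequality also holds at $x$. A weak cluster
point $y\in Y$ of $(y_N)$ therefore satisfies $sy\ge0$ on $S$ and
$(sy)(x)\ge r^2/5$. Since $S$ is not separated, this contradicts
Lemma~\ref{lem:haar}\textup{(1)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $Y$ is an infinite-dimensional reflexive Chebyshev subspace,
and take $\Omega$ as in Lemma~\ref{lem:coercive}. It is not separated,
because $R(\Omega)\ne\varnothing$. We reach a contradiction by verifying
the hypotheses of Lemma~\ref{lem:spread}.

\smallskip
\noindent\textup{(1)} Choose points $t_1,\ldots,t_p$, one in each
component of $\Omega$, and put
\[
 Y_0=\{y\in Y:y(t_1)=\cdots=y(t_p)=0\},\qquad
 Q=\{y\in Y_0:sy\ge-1\text{ on }\Omega\}.
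\]
The set $Q$ is closed and convex, and it is bounded by
\eqref{eq:coercive}. Thus it is weakly compact.

There is a point $y_0\in Q$ at which the identity map of $Q$ is
continuous from the weak topology to the norm topology. We recall the
argument of Namioka \cite{Namioka}. For each $j$, the separable set $Q$
is covered by countably many closed balls of radius $1/j$. These balls
are weakly closed. By Baire's theorem, the union of the relative weak
interiors of their intersections with $Q$ is weakly dense and open in
$Q$. Any point common to all these dense open sets has the required
property.

Put
\[
 E=\{t\in\Omega:(sy_0)(t)\le-1/2\},\qquad F_0=E\cup\{t_1,\ldots,t_p\}.
\]
By Lemma~\ref{lem:haar}\textup{(2)}, some $y^*\in Y$ satisfies
$(sy^*)(t_i)>0$ for every $i$. For small $\delta>0$, we have
$s(\delta y^*-y_0)>0$ on $F_0$. Hence $F_0$ is separated, and it meets
every component of $\Omega$.

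\smallskip
\noindent\textup{(2)} Let
$F_0\subset F_1\subset\cdots\subset\Omega$ be separated closed sets, and
suppose that $F=\overline{\bigcup_kF_k}$ is not separated. For $k\ge1$,
choose $v_k\in Y$ with $\|v_k\|=1/4$ and $sv_k>0$ on $F_k$. Passing to a
subsequence, assume that $v_k\to v$ weakly. Then $sv\ge0$ on every $F_k$,
and hence on $F$. Lemma~\ref{lem:haar}\textup{(1)} gives $v=0$.

Let $z_k$ be the image of $v_k$ under a fixed bounded projection of $Y$
onto $Y_0$. Its kernel is finite-dimensional, so
$\delta_k=\|z_k-v_k\|\to0$. On $E$ we have $sv_k>0$ and $sy_0\ge-1$. On
$\Omega\setminus E$ we have $sv_k\ge-1/4$ and $sy_0>-1/2$. Thus
$s(y_0+z_k)\ge-1-\delta_k$ throughout $\Omega$, that is,
\[
 \frac{y_0+z_k}{1+\delta_k}\in Q.
\]
These points converge weakly to $y_0$. By the choice of $y_0$, they
converge in norm. This forces $\|v_k\|\to0$, which is false. Hence $F$ is
separated, and Lemma~\ref{lem:spread} gives the contradiction.
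\end{proof}

\section{Proof of Theorem C}\label{sec:proofC}

Without reflexivity, a limit of separating functions can vanish or fail
to belong to $Y$. One auxiliary approximation problem keeps the limit
away from zero. A second one, reminiscent of
\cite[Proposition 5.1]{BPR}, uses attainment to turn this limit into a
contradiction.

Throughout this section, until the end of the proof of
Theorem~\ref{thm:C}, suppose that $K$ is locally connected and that $Y$
is an infinite-dimensional Chebyshev subspace which is equicontinuous
outside a finite set $\Sigma$. The space $K$ is infinite and has finitely
many components, so it has infinitely many nonisolated points. Since
$\C(K)$ is not equicontinuous at such a point, $Y$ is proper.

\subsection{Separating functions of controlled size}

Take $\Omega$, $f$, $r$ and $Z$ from Lemma~\ref{lem:baire}, applied to
$\Sigma$. Put $\rho=r/2$ and
\[
 \tilde f=\max\{-1,\min\{1,(1+\rho)f\}\}.
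\]
Then $\|\tilde f-f\|\le\rho$ and $\|\tilde f\|\le1$. Also $\tilde f=s$ on
a neighborhood of $Z$ contained in $\Omega$. By local connectedness,
there is a closed neighborhood $\Phi\subset\Omega$ of $Z$, with finitely
many components, on which $\tilde f=s$. A measure that norms $f$ is
supported in $Z$ and belongs to $R(\Phi)$. Thus $\Phi$ is not separated.

By Lemma~\ref{lem:haar}\textup{(2)}, the set $\Phi$ is infinite, and we
fix $a\in\Phi\setminus\Sigma$. Consider the finite subset of $\Phi$
formed by $a$, the points of $\Sigma\cap\Omega$, and one point from each
component of $\Phi$. By the same lemma, there is $y^*\in Y$ with $sy^*>1$
on this subset. Define
\[
 F_0=\{t\in\Phi:(sy^*)(t)\ge1\},\qquad
 L=\{a\}\cup\overline{\Omega\setminus F_0}.
\]
The set $F_0$ is separated, contains $a$, and meets every component of
$\Phi$. Since $\Sigma\cap\Omega\subset Z\subset\operatorname{int}\Phi$,
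it is a neighborhood in $K$ of $\Sigma\cap\Omega$. Therefore the compact
set $L$ is disjoint from $\Sigma$.

\begin{lemma}\label{lem:separator}
For every separated closed set $F$ with $F_0\subset F\subset\Phi$, there
is $y\in Y$ such that
\[
 \|y\|\le1,\qquad sy\ge0\ \text{ on }F,\qquad \max_L|y|\ge\rho/8.
\]
\end{lemma}

\begin{proof}
For $j\ge1$, put $\omega_j(t)=\rho\min\{1,j\dist(t,F)\}$. Extend the
function $-s\omega_j$ from $\Omega$ to a function $p_j\in\C(K)$ with
$\|p_j\|\le\rho$, and put $f_j=\tilde f+p_j$. Then $\|f_j-f\|\le r$ and
\begin{equation}\label{eq:well}
 sf_j\le1-\omega_j\ \text{ on }\Omega,\qquad sf_j=1\ \text{ on }F.
\end{equation}
Let $d_j=\dist(f_j,Y)$, and let $y_j$ be the best approximation to $f_j$.
By Lemma~\ref{lem:baire}\textup{(2)}, we have $\|y_j\|\le4$, and some
$\nu_j\in R(\Omega)$ norms $f_j$. The first part of \eqref{eq:well} gives
$d_j\le1$, and the second gives
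\begin{equation}\label{eq:above}
 sy_j\ge1-d_j\ge0\quad\text{on }F.
\end{equation}

Along a subsequence, $\nu_j$ converges in the weak-star topology to some
$\nu\in R(\Omega)$. Since $F$ is separated, \eqref{eq:alternative} shows
that $\nu$ is not supported in $F$. Choose an open set $U$, at positive
distance from $F$, with $|\nu|(U)>0$. For a large index $j$ of the
subsequence, $\omega_j=\rho$ on $U$ and there is a point
$b\in U\cap\supp\nu_j$. By \eqref{eq:contact} and \eqref{eq:well},
\[
 (sy_j)(b)=(sf_j)(b)-d_j\le1-d_j-\rho.
\]
Together with \eqref{eq:above}, this gives
$(sy_j)(a)-(sy_j)(b)\ge\rho$. Both $a$ and $b$ belong to $L$, so
$y=y_j/4$ has the required properties.
\end{proof}

\subsection{Passage to increasing limits}

The functions just obtained may have no cluster point in $Y$. They do
converge away from $\Sigma$, and this is enough to build a function whose
best approximation cannot exist.

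\begin{lemma}\label{lem:closed}
If $F_0\subset F_1\subset\cdots\subset\Phi$ are separated closed sets,
then $F=\overline{\bigcup_kF_k}$ is separated.
\end{lemma}

\begin{proof}
Suppose not. Take $\mu\in R(F)$ and put $S=\supp\mu$.

\smallskip
\noindent\textup{(1)} Let $y_k$ be given by Lemma~\ref{lem:separator} for
$F_k$. By the Arzel\`a--Ascoli theorem, we may assume that $y_k$
converges, uniformly on compact subsets of $K\setminus\Sigma$, to a
continuous function $\varphi:K\setminus\Sigma\to\R$. Since
$\max_L|y_k|\ge\rho/8$, there is $t^*\in L$ with $\varphi(t^*)\ne0$.

We have $s\varphi\ge0$ on each $F_k\setminus\Sigma$, and hence on
$F\setminus\Sigma$. Moreover, $sy_k\ge0$ on $F_0$, and the convergence is
uniform on $F\setminus F_0\subset L$. Thus $(sy_k)^-\to0$ uniformly on
$F$. Since $\mu(y_k)=0$,
\[
 \int|y_k|\,d|\mu|=2\int(sy_k)^-\,d|\mu|\longrightarrow0.
\]
It follows that $\varphi=0$ on $S\setminus\Sigma$. In particular,
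$t^*\notin S$.

\smallskip
\noindent\textup{(2)} Choose $h\in\C(K)$ with
\[
 \|h\|\le1,\qquad h=s\ \text{ on }S,\qquad h(t^*)=\sgn\varphi(t^*).
\]
Choose pairwise disjoint open neighborhoods $V_x$ of the points
$x\in\Sigma$, none of which contains $t^*$, as follows. If $x\in\Omega$,
require that $V_x\subset F_0$ and that $s$ be constant on $V_x$, and put
$c_x=s(x)$. If $x\notin\Omega$, require that $V_x\cap\Omega=\varnothing$,
and put $c_x=0$. In both cases,
\begin{equation}\label{eq:nearSigma}
 |c_x-y_k|\le1\quad\text{on }V_x,
\end{equation}
because $\|y_k\|\le1$ and $sy_k\ge0$ on $F_0$.

Let $\chi_x:K\to[0,1]$ be continuous, supported in $V_x$, and equal to
one near $x$. Put $\chi=1-\sum_{x\in\Sigma}\chi_x$ and
\[
 g=\chi\cdot(\varphi+h)+\sum_{x\in\Sigma}c_x\chi_x.
\]
The function $\chi$ vanishes near $\Sigma$, so $g\in\C(K)$. By
part \textup{(1)} and the choice of the constants $c_x$,
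\begin{equation}\label{eq:auxiliary}
 g=s\ \text{ on }S,\qquad |g(t^*)|=1+|\varphi(t^*)|>1.
\end{equation}

\smallskip
\noindent\textup{(3)} On the support of $\chi$, the functions
$\varphi+h-y_k$ converge uniformly to $h$. Together with
\eqref{eq:nearSigma}, this gives $\limsup_k\|g-y_k\|\le1$. Since
$\mu(g)=1$, we conclude that $\dist(g,Y)=1$ and that $\mu$ norms $g$.

Let $y\in Y$ be the best approximation to $g$. By \eqref{eq:contact} and
\eqref{eq:auxiliary}, it vanishes on $S$.
Lemma~\ref{lem:haar}\textup{(1)} gives $y=0$, and hence $\|g\|=1$. This
contradicts the second part of \eqref{eq:auxiliary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $Y$ is infinite-dimensional, and construct $\Phi$ and $F_0$
as above. Lemma~\ref{lem:closed} verifies the hypothesis of
Lemma~\ref{lem:spread}, so $\Phi$ is separated. We have seen that it is
not. Hence $Y$ is finite-dimensional.
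\end{proof}

On an interval, equicontinuity follows from pointwise regularity of the
individual functions.

\begin{corollary}\label{cor:smooth}
Let $Y$ be an infinite-dimensional closed subspace of $\C[0,1]$, and let
$\Sigma\subset[0,1]$ be finite. Suppose that every $y\in Y$ has finite
one-sided derivatives at every point outside $\Sigma$. Then $Y$ is not a
Chebyshev subspace.
\end{corollary}

\begin{proof}
Fix $t\notin\Sigma$. The functionals $y\mapsto(y(t')-y(t))/(t'-t)$, with
$t'\ne t$, are pointwise bounded on $Y$. By the Banach--Steinhaus theorem
they are uniformly bounded, so $Y$ is equicontinuous at $t$.
Theorem~\ref{thm:C} applies.
\end{proof}

\begin{remark}
Neither hypothesis in Theorem~\ref{thm:C} can simply be dropped.
Theorem~\ref{thm:A} shows this for local connectedness. For
equicontinuity, the hyperplane $\{y\in\C[0,1]:\int_0^1y=0\}$ is a
Chebyshev subspace. Whether $\C[0,1]$ has a Chebyshev subspace of
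infinite dimension \emph{and} infinite codimension is left open. By
Theorems~\ref{thm:B} and~\ref{thm:C}, such a subspace would have to be
nonreflexive and would fail to be equicontinuous at infinitely many
points.
\end{remark}

\end{document}
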